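\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Tra}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Longest cycles and transients of a single threshold neuron with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Caianiello--De Luca model of an isolated neuron, which fires when a weighted sum of its last $k$ outputs reaches a threshold. The model has $2^k$ states, but the longest cycles and transients exhibited so far have length $\exp(\Theta(\sqrt{k\log k}))$.\\
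We prove that both can have length $2^k/k^{O(1)}$. This remains true when all the weights are excitatory, and also when they are all inhibitory. In the excitatory case the polynomial loss is necessary, and the logarithm to base two of the longest period is $k-\Theta(\log k)$.\\
The proof splits the output into interleaved tracks, each of which is either constant or has average close to zero. The neuron then keeps the constant tracks fixed, uses almost all the others as a delay line, and evaluates a circuit on the remaining ones. Observed stroboscopically, it runs a counter that occupies all but $O(\log k)$ bits of its memory.
\end{abstract}

\section{Introduction}
One of the simplest models of a neuron with memory was proposed by Caianiello and De Luca~\cite{CDL66}. Time is discrete, and the neuron fires whenever a fixed linear combination of its last $k$ outputs reaches a threshold. The same recurrence is known as the \emph{bit generator} in statistical physics~\cite{EKKK95} and as the \emph{autoregressive linear threshold function} in learning theory~\cite{Jos25}. Since there are $2^k$ states, every solution consists of a transient followed by a cycle. A basic problem is to determine how long these can be.

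For structured weights the cycles are short. Palindromic weights give periods dividing $k+1$, and negative geometric weights with ratio at most $1/2$ give periods at most $k+1$~\cite{CMGS88}. Long cycles were first obtained by interleaving independent solutions of one equation~\cite{CTT92}. By choosing solutions with distinct prime periods, Tchuente and Tindo~\cite{TT93} reached periods $\exp(\Theta(\sqrt{k\log k}))$. The question of exponentially long transients~\cite{Cos99} was addressed in~\cite{NT03,Ndo12}, where transients of this same subexponential order were constructed. Superpolynomial periods are also known for inhibitory weights~\cite{NM00}. For excitatory weights the best bound we know of is $\exp(\Omega((k\log^2k)^{1/3}))$~\cite{NT04}. These constructions rely on least common multiples of short periods, and so they visit only $2^{o(k)}$ states.

More recently the recurrence has been studied as a model of computation. Magen, Joshi and Vardi~\cite{MJV26}, improving on~\cite{Jos25}, simulate threshold circuits with quadratic overhead. They place the gates on a Sidon set, so that the weights intended for one gate do not disturb the others. Doron-Arad, Mehalel and Mossel~\cite{DMM26} use a related layout to implement a particular recursion on $\Theta(k)$ bits, in order to determine a VC dimension. Their layout could presumably be adapted to give periods $2^{ck}$ for a small $c>0$. In both constructions, however, most of the memory is filled with zeros that separate the useful bits, which rules out $c=1$.

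In this work we determine the exponential growth rate of the longest cycle and of the longest transient. Both have length $2^k$ up to a polynomial factor, for arbitrary, excitatory and inhibitory weights alike. The difficulty is that nearly every bit of the memory must then carry information, while the same weights act at all times. We overcome it by letting the neuron average its past outputs along arithmetic progressions. If the stored data are nearly balanced, these averages distinguish the data from a small region of constant tracks, and inside that region they cancel the large weight which copies the data. The Sidon placement of~\cite{MJV26} is then needed only for a circuit of bounded size.

Three other ingredients come from earlier work. The decomposition into interleaved tracks goes back to~\cite{CTT92}. Delay lines driven by a small counting mechanism were used by Enciso and Just~\cite{EJ07} to obtain long cycles in monotone networks of many Boolean nodes. In the excitatory case we also use Berkowitz's observation~\cite{Ber82} that, on words with a known number of ones, the negation of a bit is a monotone threshold function of the other bits.

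In section~\ref{sec:results} we state the main theorem and the simulation result on which it rests. The simulation is constructed in section~\ref{sec:sim}. In section~\ref{sec:counter} we apply it to a counter and complete the proof.

\section{Background and results}\label{sec:results}
Let us consider the recurrence
\begin{equation}\label{eq:neuron}
x_n=\sgn\Big(\sum_{j=1}^k a_jx_{n-j}-\theta\Big),\qquad n\ge1,
\end{equation}
where $x_n\in\{-1,1\}$, the weights $a_j$ and the threshold $\theta$ are real, and $\sgn(0)=1$. The usual form with outputs in $\{0,1\}$ is obtained by an affine change of variables, which preserves the signs of the weights. We call~\eqref{eq:neuron} \emph{excitatory} if all $a_j\ge0$ and \emph{inhibitory} if all $a_j\le0$.

The state at time $n$ is $\bx_n=(x_{n-1},\dots,x_{n-k})$. The \emph{period} of a solution is the number of states that it visits infinitely often, and its \emph{transient length} is the number of other states that it visits. Let $\Per(k)$ and $\Tra(k)$ be the largest period and the largest transient length, over all equations with memory $k$ and all initial states. We add the superscript $+$ or $-$ when only excitatory or only inhibitory equations are allowed.

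\begin{theorem}\label{theo:main}
There is a constant $C$ such that, for all sufficiently large $k$,
\[
\frac{2^k}{k^C}\le\Per^\pm(k)\le\Per(k)\le2^k,\qquad
\frac{2^k}{k^C}\le\Tra^\pm(k)\le\Tra(k)\le2^k .
\]
The lower bounds are attained with $\theta=0$ and integer weights of absolute value at most $k^C$. In the inhibitory case $O(\log k)$ nonzero weights, each of size $O(\log k)$, are enough. Moreover, $\Per^+(k)\le2^k/\sqrt k$, and hence
\[
\log_2\Per^+(k)=k-\Theta(\log k).
\]
\end{theorem}

The upper bound for $\Per^+(k)$ is a classical property of monotone systems (see~\cite{Son07}). The new part is the lower bounds.

\begin{remark}
Along the solutions that we construct, the sum in~\eqref{eq:neuron} is a nonzero integer. Changing every weight by $1/(2k)$ does not affect them, so the lower bounds also hold for strictly positive and for strictly negative weights.
\end{remark}

Our main tool is a simulation of the following device. A \emph{drum machine} is a deterministic Turing machine with one work tape, which also has a \emph{drum} $y:\ZZ_N\to\{-1,1\}$ and a pointer in $\ZZ_N$, initially $0$. Each control state carries one of the instructions
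\[
\textit{none},\quad\textit{read},\quad\textit{write }1,\quad\textit{write }{-1},\quad\textit{move}.
\]
Reading and writing act on the drum cell under the pointer, and \emph{move} adds a fixed integer $Q$ to the pointer. A step consists of the instruction followed by an ordinary transition, which may depend on the bit just read. A machine that has halted performs idle steps forever. The integers $N$ and $Q$ and the initial contents of the tape and of the drum belong to the run, and not to the description of the machine.

Given $h$, $\ell$ and $\eta$, we consider runs that satisfy the following conditions.
\begin{enumerate}[H.1]
\item Only the cells $0,\dots,h-1$ of the work tape are used.
\item At all times the drum is balanced:
\[
\Big|\sum_{i=0}^{\ell-1}y(a+2i)\Big|\le\eta\ell\qquad\text{for all }a\in\ZZ_N.
\]
\item Each work cell contains a designated bit. At the beginning of every step with instruction \emph{read}, the designated bits of the first $H=\lceil\log_2(N+1)\rceil$ cells are the binary digits, least significant first, of the number $Z$ of drum cells equal to $-1$.
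\end{enumerate}

\begin{prop}\label{pro:sim}
For every drum machine $\MM$ there are positive integers $B$, $1/\eta$ and $p$, with $p$ a power of two, for which the following holds. Let $h\ge4$ be a power of two, let $\ell$ and $m$ be even and let $b$ be odd, with
\begin{equation}\label{eq:params}
\ell\ge p,\qquad m>\max(2\ell,ph),\qquad b>B .
\end{equation}
Put $N=(b-B)m+1$ and $Q=ph$, and assume that $N<2^h$.

Then, for every run of $\MM$ satisfying H.1--H.3 and every $k\ge bm+1$, there is an excitatory equation~\eqref{eq:neuron}, and also an inhibitory one, having a solution that reproduces the run. That is, for some map $\psi$, the stroboscopic sequence
\begin{equation}\label{eq:strobo}
\psi(\bx_{2bNq+1}),\qquad q=0,1,2,\dots,
\end{equation}
is the sequence of successive contents of the drum, up to consecutive repetitions.

Both equations have $\theta=0$ and integer weights of size $O(N\ell)$. The inhibitory one has $O(\ell)$ nonzero weights, each of size $O(\ell)$. The implied constants depend only on $\MM$.
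\end{prop}

Note that the memory needed, $bm+1$, exceeds the size of the drum by only $Bm$. We will take $m=O(\log k)$.

\section{Simulation of a drum machine}\label{sec:sim}
We fix $\MM$ and a run as in proposition~\ref{pro:sim}. We first replace the machine by a recurrence over a finite alphabet, and then by a threshold network of bounded size. Finally we embed this network in a single neuron. The value of $p$ is fixed in~\eqref{eq:constants}; until then we use only that it is a power of two and at least $4$.

\subsection{The controller}
Let $t$ be a slow time variable. We regard the drum as rotating, so that the cell $t\bmod N$ is accessible at time $t$. The times $t=p\tau$, $\tau\in\ZZ$, are called \emph{active}. The drum is read or written only at active times.

\begin{lem}\label{lem:controller}
There are a finite set $\Sigma$, a map $\Phi:\Sigma^3\times\{-1,1\}\to\Sigma$ and a map
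\[
I:\Sigma\to\{\textit{none},\ \textit{read},\ \textit{write }1,\ \textit{write }{-1}\},
\]
depending only on $\MM$, with the following property. For $\tau\ge0$ let
\begin{equation}\label{eq:controller}
z(\tau)=\Phi\big(z(\tau-1),\,z(\tau-h),\,z(\tau-h+1),\,y(p\tau\bmod N)\big),
\end{equation}
and let the instruction $I(z(\tau-1))$ be applied to the cell $p\tau\bmod N$. Then, for suitable $z(-h),\dots,z(-1)$, there are times $0=\tau_0<\tau_1<\cdots$ with $\tau_{i+1}-\tau_i\ge Nh$ such that:
\begin{enumerate}[i)]
\item the reading or writing of step $i$ of the run, if any, is carried out at $\tau_i$ on the correct cell, and the instruction at every other $\tau$ is \emph{none};
\item for $0\le j<h$, one component of $z(\tau_i-h+j)$ is the content of work cell $j$ at the beginning of step $i$;
\item $\Phi$ depends on its last argument only when $I$ takes the value \emph{read} on its first argument.
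\end{enumerate}
\end{lem}

\begin{proof}
A letter of $\Sigma$ consists of the state of a finite control and one cell of a circular register of length $h$. A register cell holds a work symbol, a mark for the head of $\MM$, a mark for the end of the register, a binary digit of $N$ and a binary digit of a timer. Both numerals fit because $N<2^h$.

Call \emph{sweep} a block of $h$ consecutive values of $\tau$ that starts at a multiple of $h$. During a sweep the control rewrites the cells $0,\dots,h-1$ in order. It finds its own state in $z(\tau-1)$, the old content of the current cell in $z(\tau-h)$, and that of the next cell, if there is one, in $z(\tau-h+1)$.

The first letter of a step is computed while the drum instruction is executed. The bit read, if any, is stored in the control. The first sweep of the step performs the transition of $\MM$: a move of the head to the left is anticipated by looking at the next cell, and a move to the right is remembered by the control. This sweep also sets the timer to $1$. Each later sweep adds $1$ to the timer, starting from the least significant digit, and compares the result with $N$. The step ends when the two agree, except that one more sweep, which changes nothing, is added if the instruction was \emph{move}. The last letter of the step announces the next instruction through $I$.

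Thus a step lasts $Nh$ or $(N+1)h$ units of $\tau$. In the first case $p\tau_i\bmod N$ is unchanged, and in the second it increases by $ph=Q$. Hence it always equals the pointer. All these operations use a finite control that is independent of $N$, $h$ and $p$.
\end{proof}

\subsection{A network with balanced signals}\label{sec:network}
We now realize~\eqref{eq:controller} by a network with nonnegative weights. A node $u$ carries a signal $u(t)\in\{0,1\}$, and we write $X_u(t)=2u(t)-1$. There will be an output node $o$, and we put $Y=X_o$.

At inactive times most nodes repeat a fixed \emph{filler}. Let $\varphi(t)=1$ for $t\equiv0,1\pmod4$ and $\varphi(t)=0$ otherwise, so that $\varphi(t+2)=1-\varphi(t)$. The nodes are of five kinds.
\begin{enumerate}[(a)]
\item There are four \emph{clocks} $c_1,c_0,c_1',c_0'$, each obeying $c(t)=c(t-p)$. At inactive times $c_1=c_0=\varphi$ and $c_1'=c_0'=1-\varphi$. At active times $c_1=c_1'=1$ and $c_0=c_0'=0$.
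\item The \emph{input} $\iota$ obeys $\iota(t)=o(t-N)$.
\item A \emph{logic gate} has two arguments $\xi,\xi'$, which are signals of other nodes or delayed signals. It equals $1$ if and only if
\[
2c_1+2c_0+\xi+\xi'>\tfrac72\quad(\text{AND gate}),\qquad
2c_1+2c_0+\xi+\xi'>\tfrac52\quad(\text{OR gate}).
\]
It equals $\varphi$ at inactive times, and computes AND or OR at active times.
\item The \emph{comparator} $\nu$ equals $1$ if $c_1+c_0>1$ and $0$ if $c_1+c_0<1$. So it equals $\varphi$ at inactive times. At active times there is a tie, which we break by setting $X_\nu(t)=\sgn F(t)$, with $F$ defined below.
\item The \emph{output} $o$ equals $1$ if and only if $\iota+2\kappa+c_1'+c_0'>\frac52$, where $\kappa$ is a certain logic gate. Hence $o=\iota$ at inactive times and $o=\kappa$ at active times.
\end{enumerate}

The logic gates are wired as follows. We code the letters of $\Sigma$ by binary words, one of whose bits is the designated bit of H.3. For each bit of the code there is a gate that is to carry this bit of $z(\tau)$ at time $p\tau$, and another one for its complement. Every Boolean function of $z(\tau-1)$, $z(\tau-h)$ and $z(\tau-h+1)$ is then an AND/OR combination of these signals, delayed by $p$, $ph$ and $p(h-1)$.

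By lemma~\ref{lem:controller}~\emph{iii)}, each bit of $z(\tau)$ and each complemented bit can be computed as
\begin{equation}\label{eq:rails}
A\vee(A_1\wedge\iota)\vee(A_0\wedge\nu),
\end{equation}
provided that $\nu=1-\iota$ whenever the instruction is \emph{read}. Here $A,A_0,A_1$ are functions of the three earlier letters, and $A_0=A_1=0$ unless the instruction is \emph{read}. The gate $\kappa$ computes the value to be left in the accessible drum cell. This has the form $A\vee(A_1\wedge\iota)$, where $A$ indicates the instruction \emph{write} $1$ and $A_1$ indicates that there is no writing.

We will use two choices of $F$. Let $\zeta$ be the gate that carries the designated bit, and put
\begin{align}
F^-(t)&=-Y(t-N),\label{eq:Fminus}\\
F^+(t)&=\sum_{i=1}^{N-1}Y(t-i)+\sum_{j=0}^{H-1}2^jX_\zeta\big(t-p(h-j)\big)+(2^H-1-N).\label{eq:Fplus}
\end{align}
Since $N$ is odd, both are odd integers, and so they never vanish. Since $N<2^H\le2N$, the coefficients in~\eqref{eq:Fplus}, including the constant, are nonnegative and add up to less than $4N$. Note also that $H\le h$.

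The rules above are imposed for $t\ge0$. For $t<0$ we keep (a) and (b), and we let $Y(t)=y_0(t\bmod N)$, where $y_0$ is the initial drum. The logic gates and $\nu$ equal $\varphi$ at negative inactive times. At negative active times they are arbitrary, except that they code the letters $z(-h),\dots,z(-1)$ of lemma~\ref{lem:controller}.

It is convenient to put the network in a normal form. We call \emph{gates} all the nodes other than $\iota$. On every connection between two gates, including the loop of each clock, we insert a new node that copies the source with the delay of the connection. These new nodes and $\iota$ are called \emph{relays}. The terms of $F$ and the rule (b) are not counted as edges. The resulting network has the following properties.
\begin{itemize}
\item Every edge joins a gate and a relay. Its delay is even and at most $ph$.
\item The edges of delay zero form no cycle. We can therefore number the nodes $1,\dots,g$ so that $\iota=1$ and these edges go from smaller to larger numbers.
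\item We divide each inequality by its threshold, and give weight $2$ to the single input of a node that copies. Let $\sigma_u(t)$ be the weighted sum of the inputs of $u$; in particular $\sigma_\iota(t)=2o(t-N)$. Then, for $t\ge0$,
\begin{equation}\label{eq:margin}
X_u(t)\,\big(\sigma_u(t)-1\big)\ge\tfrac17,
\end{equation}
except when $u=\nu$ and $t$ is active, in which case $\sigma_\nu(t)=1$.
\end{itemize}

The graph and its weights depend only on $\MM$. The other parameters affect only the delays. Let $\Gamma$ be the total weight of all the edges, plus $2$ for the input of $\iota$. We can now fix
\begin{equation}\label{eq:constants}
M=10\lceil\Gamma+1\rceil,\qquad\eta=\frac1{21M},\qquad p=\text{the least power of two}\ge\frac6\eta .
\end{equation}

For a sequence $X$ we define the average
\[
\mu[X](t)=\frac1\ell\sum_{i=1}^{\ell}X(t-2i+1).
\]

\begin{lem}\label{lem:network}
For either choice of $F$ the following statements hold.
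\begin{enumerate}[i)]
\item For $t\ge0$, the values $Y(t-N),\dots,Y(t-1)$ are the contents of the drum cells $t-N,\dots,t-1\pmod N$ just before time $t$.
\item $|\mu[X_u](t)|\le\eta$ for every node $u$ and every $t\in\ZZ$.
\item $\mu[X_\nu](t)=0$ at every active time.
\end{enumerate}
\end{lem}

\begin{proof}
We prove \emph{i)} by induction on $t$, together with the claim that the logic gates code $z(\tau)$ at time $p\tau$. At an inactive time $Y(t)=Y(t-N)$, as required. At an active time $\iota$ carries the accessible cell, so by~\eqref{eq:rails} it is enough to show that $F(t)=-Y(t-N)$ when the instruction is \emph{read}. This is clear for $F^-$. For $F^+$, the induction hypothesis, lemma~\ref{lem:controller}~\emph{ii)} and H.3 give
\[
\sum_{i=1}^{N}Y(t-i)=N-2Z,\qquad
\sum_{j=0}^{H-1}2^jX_\zeta\big(t-p(h-j)\big)=2Z-(2^H-1).
\]
Substituting in~\eqref{eq:Fplus}, we get $F^+(t)=-Y(t-N)$.

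Since $2\ell<N$, statement \emph{i)} and H.2 give $|\mu[Y](t)|\le\eta$ for $t\ge0$. For $t<0$ the same bound follows from H.2 for $y_0$.

Every gate other than $o$ agrees with $\varphi$, or with $1-\varphi$, at all inactive times. As $\ell$ is even, the sequence $2\varphi-1$ has average zero. At most $2\ell/p+1$ of the times in an average are active, so for these gates
\[
|\mu[X_u](t)|\le\frac4p+\frac2\ell\le\frac6p\le\eta .
\]
Relays carry shifts of the signals of gates, which proves \emph{ii)}. Finally, if $t$ is active, then all the times $t-2i+1$ are odd and hence inactive. This gives \emph{iii)}.
\end{proof}

\subsection{Tracks and weights}\label{sec:tracks}
We now interleave the signals of the network into one sequence $(x_n)_{n\in\ZZ}$. For all integers $r$ and $t$ we write $x(r,t)=x_{bt+r}$, and we call $x(r,\cdot)$ the \emph{track} $r$.

Let $\epsilon_u=1$ if $u$ is a relay and $\epsilon_u=0$ if it is a gate. Put
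\[
S=10\cdot2^{g+1},\qquad s_u=10S+10\cdot2^u+\epsilon_u,\qquad B=14S+1 .
\]
The numbers $s_u$ increase with $u$, lie in $(10S,11S)$ and differ by at least $19$. They are even for gates and odd for relays. The equality $2^u+2^{v'}=2^v+2^{u'}$ forces $v\in\{u,v'\}$, and therefore
\begin{equation}\label{eq:sidon}
|s_u-s_v+s_{v'}-s_{u'}|>4\qquad\text{for all }u',\text{ whenever }v\notin\{u,v'\}.
\end{equation}

We define the tracks $1\le r\le b$ by
\begin{equation}\label{eq:tracks}
x(r,t)=
\begin{cases}
X_u(t)&\text{if }r=s_u,\\
Y(t-jm)&\text{if }r=B+j,\ 0\le j\le b-B,\\
1&\text{if }r=B-1,\text{ or }r\in\{s_u-1,s_u-3\}\text{ for some }u,\\
-1&\text{otherwise.}
\end{cases}
\end{equation}
The tracks in the last line are called \emph{background} tracks. The tracks $B,\dots,b$ form a delay line that holds the drum. Its end is also the track $0$, because
\begin{equation}\label{eq:entry}
x(0,t)=x(b,t-1)=Y(t-N).
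\end{equation}
We abbreviate $\mu[x(r,\cdot)](t)$ to $\mu(r,t)$. By lemma~\ref{lem:network}, $|\mu(r,t)|\le\eta$ on the tracks $s_u$ and on the delay line.

The weights of the neuron are described by \emph{taps}. A tap $(e,d,w)$ adds $w$ to the weight $a_{bd+e}$. At time $n=bt+r$ it therefore contributes $w\,x(r-e,t-d)$ to the sum in~\eqref{eq:neuron}. We use the following taps.
\begin{enumerate}[T.1]
\item The copying tap $(1,m,M+\Gamma)$ and the bias tap $(3,0,\Gamma)$.
\item For every odd $d$ with $0<d<2\ell$, the averaging taps
\[
(0,d,3M/\ell),\qquad(2,d,M/(2\ell)),\qquad(4,d,M/(2\ell)).
\]
\item For every edge $v'\to v$ of delay $d$ and weight $w$, the tap $(s_v-s_{v'},d,w)$. In addition, the entry tap $(s_1,0,2)$. These have total weight $\Gamma$.
\item The exit tap $(B-s_o,0,\Gamma+2)$.
\item Taps that compute $\delta F(t)$ on the track $s_\nu$. For $F^-$ we take $\delta=1/8$ and the single tap $(s_\nu,0,-\delta)$. For $F^+$ we take $\delta=1/(32N)$ and the taps
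\begin{align*}
&(s_\nu-B-j,\ i,\ \delta)&&\text{for }0\le j<b-B,\ 1\le i\le m,\\
&(s_\nu-s_\zeta,\ p(h-j),\ 2^j\delta)&&\text{for }0\le j<H,\\
&(1,\ 0,\ (2^H-1-N)\delta).
\end{align*}
\end{enumerate}
By~\eqref{eq:tracks} and~\eqref{eq:entry}, the taps T.5 do contribute $\delta F(t)$ when $r=s_\nu$. For $F^+$ this uses that $jm+i$ runs over $1,\dots,N-1$. In both cases their total absolute weight is at most $1/8$.

All the indices $bd+e$ lie between $1$ and $bm+1$. Indeed, the taps with $d=0$ have $0<e<b$, by the ordering of the nodes. The copying tap has index $bm+1$. The taps in the first line for $F^+$ have $1\le d\le m$ and $-b<e<0$. All the others have $1\le d<m$ and $|e|<b$, by~\eqref{eq:params}.

Let $U(r,t)=\sum_ja_jx_{n-j}$, where $n=bt+r$. We have
\begin{equation}\label{eq:U}
\begin{aligned}
U(r,t)={}&(M+\Gamma)\,x(r-1,t-m)+\frac M2\big(\mu(r-2,t)+\mu(r-4,t)\big)+\Gamma\,x(r-3,t)\\
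&+3M\mu(r,t)+G(r,t)+E(r,t).
\end{aligned}
\end{equation}
Here $G$ comes from T.3 and T.4, and $E$ comes from T.5, so that
\[
|G|\le2\Gamma+2,\qquad|E|\le\tfrac18 .
\]
Note also that $3M\eta=1/7$.

\begin{lem}\label{lem:sign}
For either choice of $F$, we have $x(r,t)\,U(r,t)>0$ for all $1\le r\le b$ and all $t\ge0$.
\end{lem}

\begin{proof}
We treat the four types of track in turn.

\emph{Constant tracks.} Here $\mu(r,t)=x(r,t)$. Bounding all the other terms of~\eqref{eq:U} by their absolute values, we get
\[
x(r,t)U(r,t)\ge3M-(M+\Gamma)-M-\Gamma-(2\Gamma+2)-\tfrac18=M-4\Gamma-\tfrac{17}8>0 .
\]

\emph{The delay line, $B<r\le b$.} Here $x(r-1,t-m)=x(r,t)$ and $|\mu(r,t)|\le\eta$. Moreover,
\[
|\mu(r-2,t)+\mu(r-4,t)|\le1+\eta .
\]
Indeed, for $r=B+1$ the two averages are $1$ and $-1$, and for $r\ge B+2$ the first one is at most $\eta$ in absolute value. Hence
\[
x(r,t)U(r,t)\ge M+\Gamma-\frac M2(1+\eta)-\Gamma-\tfrac17-(2\Gamma+2)-\tfrac18\ge\frac M2-2\Gamma-3>0 .
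\]

\emph{The track $r=B$.} The track $B-1$ equals $1$, and the tracks $B-2$, $B-3$ and $B-4$ equal $-1$. The first line of~\eqref{eq:U} is therefore $(M+\Gamma)-M-\Gamma=0$. The exit tap contributes $(\Gamma+2)Y(t)$, and the remaining terms add up to at most $\Gamma+\frac17+\frac18$ in absolute value. Thus $U(B,t)$ has the sign of $Y(t)=x(B,t)$.

\emph{The tracks $r=s_u$.} The tracks $r-1$ and $r-3$ equal $1$, and the tracks $r-2$ and $r-4$ equal $-1$. The first line of~\eqref{eq:U} is therefore $2\Gamma$.

Among T.3 and T.4, the taps that belong to inputs of $u$ read exactly those inputs. For $u=1$ this is~\eqref{eq:entry}. We check that all the other ones read background tracks.
\begin{itemize}
\item The tap of an edge $v'\to v$ with $v\ne u$ reads the track $s_u-s_v+s_{v'}\in(9S,12S)$. Since $v\ne v'$, this is a background track by~\eqref{eq:sidon}.
\item If $u\ne1$, the entry tap reads the track $s_u-s_1\in(0,S)$.
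\item The exit tap reads the track $s_u+s_o-B\in(5S,8S)$.
\end{itemize}
The taps T.3 and T.4 have total weight $2\Gamma+2$, so $G(s_u,t)=2\sigma_u(t)-(2\Gamma+2)$. Consequently,
\[
U(s_u,t)=2\big(\sigma_u(t)-1\big)+3M\mu(s_u,t)+E(s_u,t).
\]
When~\eqref{eq:margin} applies, we obtain $X_u(t)U(s_u,t)\ge\frac27-\frac17-\frac18>0$. In the remaining case $u=\nu$ and $t$ is active. The first term then vanishes, and so does the second, by lemma~\ref{lem:network}~\emph{iii)}. Hence $U(s_\nu,t)=\delta F(t)$, which is nonzero and has the sign of $X_\nu(t)$.
\end{proof}

\subsection{Excitatory and inhibitory equations}
\begin{proof}[Proof of proposition~\ref{pro:sim}]
We give weight zero to all the indices up to $k$ that carry no tap. By lemma~\ref{lem:sign}, the sequence~\eqref{eq:tracks} solves~\eqref{eq:neuron} with $\theta=0$ for all $n\ge1$, and the sum never vanishes.

The state $\bx_{bt+1}$ contains, in positions independent of $t$, the values
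\[
x(0,t)=Y(t-N),\qquad x(B+j,t-i)=Y(t-jm-i)\quad(0\le j<b-B,\ 1\le i\le m).
\]
If $N$ divides $t$, lemma~\ref{lem:network}~\emph{i)} shows that these are the drum cells in a fixed order. Let $\psi$ be the map that extracts them, and take $t=2Nq$. The value $q=0$ gives the initial drum. Any two writings are at least $pNh\ge2N$ units of $t$ apart, so no content of the drum is missed. This proves the assertion about~\eqref{eq:strobo}.

If we choose $F=F^+$, all the weights are nonnegative, and the equation is excitatory.

Now choose $F=F^-$. Every tap in T.1--T.4 has an odd index $bd+e$. For T.1 this holds because $m$ is even. For T.2 it holds because $b$ and $d$ are odd and $e$ is even. For T.3 and T.4 it holds because $d$ is even and $e$ is odd, as edges join gates to relays, $s_1$ and $B$ are odd, and $s_o$ is even. The only negative tap is T.5, and its index $s_\nu$ is even. Put
\[
x_n'=(-1)^nx_n,\qquad a_j'=(-1)^ja_j .
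\]
Then all $a_j'\le0$, and $\sum_ja_j'x_{n-j}'=(-1)^n\sum_ja_jx_{n-j}\ne0$. Hence $x'$ solves an inhibitory equation with $\theta=0$. All the times in~\eqref{eq:strobo} are odd, so at these times the state of $x'$ is obtained from that of $x$ by a fixed change of signs. We absorb this change in $\psi$.

Finally, the weights of the network are multiples of $1/105$. Multiplying all the weights by $3360N\ell$ in the excitatory case, and by $840\ell$ in the inhibitory case, gives integers of the stated sizes. The inhibitory equation has $3\ell+O(1)$ taps.
\end{proof}

\section{Cycles and transients}\label{sec:counter}
We apply proposition~\ref{pro:sim} to a counter whose digits are nearly balanced words. The machine has to be fixed before $\eta$ is known, so it receives its numerical parameters on the work tape.

Let $N$ be odd, let $Q\le N$ be a power of two, and let $L\le N$ and $\lambda$ be integers with $1\le\lambda\le L$. The set of digits is
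\[
\DD=\Big\{w\in\{-1,1\}^L:\ \Big|\sum_iw_i\Big|\le\lambda\Big\},
\]
ordered lexicographically. We list the drum cells as $0,2,4,\dots,2(N-1)\pmod N$ and cut this list into $D=\lfloor N/L\rfloor$ blocks of length $L$. The fewer than $L$ cells left over equal $1$ and are never changed. Initially every block holds the first digit, and the work tape holds $N$, $Q$, $L$, $\lambda$, the initial value of $Z$, and a flag.

The machine $\MM$ keeps the value of the pointer on its tape. As $\gcd(Q,N)=1$, it can reach any drum cell by repeated moves. To change a cell it reads it, writes the new value, and updates $Z$ before the next reading. Thus H.3 holds.

To increment the counter, $\MM$ copies the first block to its tape, finds the next digit by exhaustive search, and writes it back. If the old digit was the last one, it writes the first digit and continues with the following block. When every block holds the last digit, the flag decides what happens: in \emph{cyclic mode} the machine goes on, and in \emph{halting mode} it halts. In both modes the drum takes at least
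\[
R=|\DD|^D
\]
different values, and in cyclic mode it takes $R$ of them infinitely often.

The machine stores a bounded number of words of length $L$ and of integers of size $O(N)$. It therefore uses at most $C_0(L+\log_2N)$ work cells, for an absolute constant $C_0\ge2$. Let $B$, $\eta$ and $p$ be the constants that proposition~\ref{pro:sim} provides for this machine.

\begin{proof}[Proof of theorem~\ref{theo:main}]
Given a large $k$, we choose
\[
L=\lceil8\eta^{-2}\ln(2k)\rceil,\qquad\lambda=\lfloor\eta L/2\rfloor,\qquad\ell=8L/\eta .
\]
Let $h$ be the least power of two that is at least $C_0(L+\log_2k)$, and put $m=2\ell+2ph$. Let $b$ be the largest odd integer with $bm+1\le k$. The numbers $L$, $\ell$, $h$ and $m$ are all $O(\log k)$, and
\begin{equation}\label{eq:N}
k-(B+2)m\le N=(b-B)m+1\le k .
\end{equation}
For large $k$, the conditions~\eqref{eq:params}, $Q=ph\le N$ and $N<2^h$ are satisfied, and so is H.1.

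We now check H.2. The cells $a,a+2,\dots,a+2(\ell-1)$ form a cyclic interval in our list of cells. This interval consists of complete blocks that hold digits, together with at most $4L$ other cells. These come from the incomplete blocks at its two ends, from the cells left over, and from the block that is being rewritten. The sum over the interval is therefore at most $\eta\ell/2+4L=\eta\ell$ in absolute value.

Next we count the digits. By Hoeffding's inequality, a sum of $L$ independent uniform signs exceeds $s$ in absolute value with probability at most $2e^{-s^2/(2L)}$. Taking $s=\eta L/2$, we get $|\DD|\ge2^L(1-1/k)$. Since $D\le k/2$, it follows from~\eqref{eq:N} that
\[
R\ge2^{DL}\Big(1-\frac Dk\Big)\ge2^{N-L-1}\ge2^{k-O(\log k)} .
\]

Consider either of the two equations given by proposition~\ref{pro:sim}. In cyclic mode the sequence~\eqref{eq:strobo} takes $R$ different values infinitely often. Each of them is the image under $\psi$ of a state that is visited infinitely often, so the period is at least $R$.

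In halting mode the sequence~\eqref{eq:strobo} is eventually constant. If the state $\bx_{2bNq+1}$ lies on the cycle, then the sequence is periodic from the index $q$ on, and hence constant from $q$ on. As it takes at least $R$ values, this requires $q\ge R-1$. So the transient length is at least $R-1$.

This proves the lower bounds for $\Per^\pm(k)$ and $\Tra^\pm(k)$. The assertions about the weights follow from proposition~\ref{pro:sim}, and the upper bounds $2^k$ are trivial.

It remains to bound $\Per^+(k)$. For an excitatory equation the map $f:\bx_n\mapsto\bx_{n+1}$ preserves the coordinatewise order. Suppose that $\bx$ lies on a cycle and that $\bx\le f^j(\bx)$. Then
\[
\bx\le f^j(\bx)\le f^{2j}(\bx)\le\cdots,
\]
and this chain returns to $\bx$, so $f^j(\bx)=\bx$. Every cycle is thus an antichain of $\{-1,1\}^k$. By Sperner's theorem it has at most $\binom{k}{\lfloor k/2\rfloor}\le2^k/\sqrt k$ elements.
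\end{proof}

\section{Discussion}
The longest cycle and the longest transient of a threshold neuron with memory $k$ have length $2^{k-O(\log k)}$. Up to a polynomial factor, linear threshold feedback is therefore as effective in this respect as arbitrary Boolean feedback, even when all the weights have the same sign.

The earlier constructions interleave solutions that evolve independently. Here the tracks exchange information, and only a bounded number of them are spent on control. Each control track occupies $m=O(\log k)$ bits of the memory. This length is dictated by the work tape of the counter and by the averages, which must be long enough for almost all data to be balanced. The two sign conditions differ only in the way one bit is negated. The inhibitory equation does it with a single weight, whereas the excitatory one needs the sum of the whole drum.

We have not tried to optimize the constant $C$, which is very large, and our solutions start from special initial states. The results say nothing about random weights, for which numerical studies find much shorter cycles~\cite{EKKK95}. We do not know whether $2^k/\Per(k)$ is unbounded, or whether $\Per^+(k)=2^k/k^{1/2+o(1)}$.

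\end{document}
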